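# Best constants in the local bounds for the subcritical Lane–Emden equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study positive solutions of $-\Delta u=u^p$ without boundary conditions, for $d\ge3$ and $1<p<p_s=\frac{d+2}{d-2}$. We determine the best constant in the universal bound $u^{(p-1)/2}\le K/\operatorname{dist}(\cdot,\partial\Omega)$ up to an absolute factor, for all $d$ and $p$. For $p$ near $1$ and for $p$ near $p_s$ we determine it exactly: it is the first zero of the Lane–Emden function, and the radial Dirichlet solution is the only extremal. We also prove a Harnack inequality with a closed-form constant whose growth is optimal in $p$ and in the ratio of the radii.

## 1. Results

We consider
$$-\Delta u=u^p,\qquad d\ge 3,\quad 1<p<p_s. \tag{1.1}$$
A nonnegative $W^{1,2}_{\rm loc}$ weak solution in a domain is either zero or smooth and positive, so "solution" will mean a smooth positive solution. The equation $-\Delta u=\lambda u^p$ reduces to (1.1) on replacing $u$ by $\lambda^{1/(p-1)}u$.

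Let $K=K(d,p)$ and $H=H(d,p,\rho)$ be the smallest constants such that every solution in $B_1$ satisfies
$$u(0)^{(p-1)/2}\le K,\qquad \sup_{B_\rho}u\le H\inf_{B_\rho}u .$$
By scaling, $K$ is also the best constant in $u(x)^{(p-1)/2}\le K/\operatorname{dist}(x,\partial\Omega)$ over all domains $\Omega$.

### Previous results

- Bonforte, Grillo and Vázquez [3] proved explicit local $L^q$–$L^\infty$ estimates for $q>d(p-1)/2$. They bounded $K$ and $H$ explicitly for $p<d/(d-2)$. For larger $p$ their Harnack constant depends on $u$.
- In fact $K$ and $H$ are finite for all $p<p_s$. This goes back to Gidas and Spruck [7], Dancer [6], Serrin and Zou [15], and Poláčik, Quittner and Souplet [13]. See [8, 14] for recent extensions to other equations.
- The best quantitative result I know for the full range is due to Lu [11], and it also holds on manifolds. His constant is computable. Near $p_s$ it has the form $C(d)(p_s-p)^{-\vartheta(d)}$, with $C(d)$ and $\vartheta(d)$ unspecified.
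- For fixed $d$, the rate $u(0)^2=O((p_s-p)^{-1})$ is implicit, with ineffective constants, in the blow-up analysis of Schoen and Y. Y. Li [10]. Atkinson and Peletier [1] found the exact asymptotics of the *radial* Dirichlet solution.

To my knowledge, $K(d,p)$ had not been determined for any $d\ge3$ and $p>1$, nor had its order of magnitude uniformly in $(d,p)$.

### New results

Put
$$\alpha=\frac2{p-1},\quad N=2\alpha+2,\quad \varepsilon=N-d>0,\quad \omega=\frac N\varepsilon=\frac{2(p+1)}{(d-2)(p_s-p)},$$
$$\Gamma=\frac N{N-2}\Big(\frac{N^2\omega}{N-1}\Big)^{1/(N-2)}.$$
Let $\theta$ be the radial solution of (1.1) with $\theta(0)=1$, and let $\xi=\xi(d,p)$ be its first zero.

**Theorem 1 (all exponents).**

(a) Every solution in $B_R$ satisfies
$$u(x)^{\frac{p-1}2}\le 2\sqrt{N(N-2)}\;\Gamma\,\frac R{R^2-|x|^2},\qquad \frac{|\nabla u(x)|}{u(x)}\le (N-2)(2\Gamma+17)\frac R{R^2-|x|^2}.$$

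(b) For all $d\ge3$ and $1<p<p_s$,
$$\tfrac19\, d\,\omega^{1/(d-2)}\le \xi\le K\le 24\,d\,\omega^{1/(d-2)}.$$

**Theorem 2 (the exact constant).** For each $d\ge3$ there are $1<p_0<p_1<p_s$ such that
$$K(d,p)=\xi(d,p)\qquad\text{for } p\in(1,p_0)\cup(p_1,p_s).$$
For these $p$, the only solution in $B_1$ with $u(0)^{(p-1)/2}=K$ is $\xi^\alpha\theta(\xi x)$. Moreover, with $\mathrm B$ denoting Euler's beta function,
$$\lim_{p\uparrow p_s}(p_s-p)K^{d-2}=\frac{4\,(d(d-2))^{(d-2)/2}}{(d-2)\,\mathrm B(d/2,d/2)}. \tag{1.2}$$

**Theorem 3 (Harnack inequality).** For all $d\ge3$, $1<p<p_s$ and $0<\rho<1$,
$$\max\Big\{\frac{d-2}2\rho^{d-2}\omega,\ \Big(\frac{1+\rho}{1-\rho}\Big)^d\Big\}\le H\le\omega\Big(\frac{750}{1-\rho}\Big)^d .$$

In particular, $\sup_{B_\rho}u$ is at most $\omega(750/(1-\rho))^d$ times the $L^q$ mean of $u$ over $B_\rho$, for every $q>0$. For solutions, this replaces the nonlinear estimate of [3, Theorem 3.1] by a linear one with no restriction on $q$.

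The thresholds $p_0,p_1$ come from compactness and are not explicit. I expect $K=\xi$ for all subcritical $p$, but in the middle range I prove only Theorem 1(b).

### Tools and credit

The tensor $E$ in Section 2 is Obata's [12], also used in [7]. Maximum principles for related gradient quantities appear in [11], and comparing a gradient with an ODE profile goes back to Kröger [9]. Here no cutoff is used. We work instead with a quantity adapted to the hyperbolic metric of the ball, together with an explicit barrier. Steps 3 and 4 of Section 6 are modelled on the blow-up arguments of [5, 10].

Besides standard linear theory, Section 6 uses two published results about
$$U(x)=\Big(1+\frac{|x|^2}{d(d-2)}\Big)^{-(d-2)/2}.$$

- **Classification** [4]. Every positive entire solution of $-\Delta u=u^{p_s}$ has the form $\mu^{(d-2)/2}U(\mu(x-a))$.
- **Nondegeneracy** [2]. The solutions in $\dot H^1(\mathbb R^d)$ of $-\Delta\psi=p_sU^{p_s-1}\psi$ are spanned by the $\partial_iU$ and $x\cdot\nabla U+\frac{d-2}2U$.

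## 2. A maximum principle

Let $u$ be a solution in $B_1$ and set $v=\sqrt{\alpha(\alpha+1)}\,u^{-1/\alpha}$. Then (1.1) becomes
$$\Delta v=NP,\qquad P:=\frac{|\nabla v|^2+1}{2v}. \tag{2.1}$$
Define
$$E=D^2v-PI,\quad A=\frac{1-|x|^2}2,\quad V=\frac vA=e^z,\quad \zeta=A\nabla z=\frac{A\nabla v}v+x,$$
$$F=AP+x\cdot\nabla v-v,\qquad \mathcal Lg=v^{N-2}\operatorname{div}(v^{2-N}\nabla g)=\Delta g-2\alpha\,\nabla\log v\cdot\nabla g .$$

**Lemma 4.** We have $\operatorname{tr}E=\varepsilon P$, $\nabla F=E\zeta$, and
$$V|\zeta|^2=V+2F-1/V, \tag{2.2}$$
$$Av\,\mathcal LF=|AE|^2+\varepsilon(AP)^2+\varepsilon AvP, \tag{2.3}$$
$$A^2\mathcal Lz=(\alpha+1)(1+V^{-2})-\alpha|\zeta|^2-\varepsilon A. \tag{2.4}$$

*Proof.* The formula for the trace follows from (2.1). For (2.2), expand $V|\zeta|^2=|\nabla v+Vx|^2/V$ using $|\nabla v|^2=2vP-1$ and $|x|^2=1-2A$.

Differentiating $P$ gives $\nabla P=E\nabla v/v$. Hence $\nabla F=A\nabla P-Px+D^2v\,x=E\zeta$. Also $\operatorname{div}E=(N-1)\nabla P$, so $\operatorname{div}(v^{1-N}E)=0$. Since $E$ is symmetric,
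$$v\,\mathcal LF=v^{N-1}\operatorname{div}\big(v^{1-N}E(A\nabla v+vx)\big)=E:(AD^2v+vI).$$
Substituting $D^2v=E+PI$ gives (2.3).

Finally, $\mathcal L\log v=(\alpha+1)v^{-2}-\alpha|\nabla\log v|^2$ and $A\nabla\log v=\zeta-x$. Therefore
$$A^2\mathcal Lz=(\alpha+1)V^{-2}-\alpha|\zeta-x|^2+dA+|x|^2-2\alpha(\zeta-x)\cdot x,$$
which simplifies to (2.4). ∎

Set
$$\eta=\frac{2\alpha^2}{2\alpha+1},\qquad c=\frac{(\eta+2)^{\alpha+1}}{\eta^{\alpha}},\qquad b=\sqrt{\Gamma^2-1}.$$
Then
$$\eta+2=\frac{N^2}{2(N-1)},\qquad c=(\eta+2)\Big(1+\frac1\alpha\Big)^{2\alpha},\qquad \Gamma^{2\alpha}=2c\omega. \tag{2.5}$$
In particular $b^2>(1+1/\alpha)^2-1=2/\eta$.

For a function $\Phi(z)$, with $V=e^z$ and $'=d/dz$, write
$$S=V+2\Phi-1/V,\qquad T=S(\Phi''-\alpha\Phi')+(\alpha+1)(V+1/V)\Phi'.$$

**Lemma 5.** There is an increasing $\Phi\in C^1(\mathbb R)$, smooth on each of $\{V\le1/b\}$ and $\{V\ge1/b\}$, with the following properties.

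1. On $\{V\ge1/b\}$ we have $S>0$ and $T\le\frac N{N-1}\Phi'^2$.
2. On $\{V\le1/b\}$ we have $\Phi\le b$, and $T\le\varepsilon/(4V^2)$ wherever $S\ge0$.
3. $\Phi\le(b^\alpha+cV^\alpha)^{1/\alpha}$ everywhere, and $\Phi\to\infty$ as $z\to\infty$.

*Proof.* For $V\ge1/b$ solve
$$\Phi'=c\,\Phi^2V^\alpha S^{-\alpha-1},\qquad \Phi=b\ \text{ at }V=1/b .$$
Along the solution $1/V\le b\le\Phi$, so $S\ge\Phi$ and $0<(\Phi^\alpha)'\le c\alpha V^\alpha$. Thus the solution is global and obeys the upper bound in 3.

Next, $V<\eta\Phi$. This holds initially because $b^2>1/\eta$. At a first point of equality we would have $S<(\eta+2)\Phi$, hence $\Phi'/\Phi>c\eta^\alpha(\eta+2)^{-\alpha-1}=1$. Then $(V/\Phi)'<0$ there, which is impossible. In particular $\Phi\to\infty$ and $S<(\eta+2)\Phi$.

Logarithmic differentiation of the ODE gives
$$\frac{\Phi''}{\Phi'}=\frac{2\Phi'}\Phi+\alpha-(\alpha+1)\frac{V+1/V+2\Phi'}S .$$
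Therefore
$$T=\Big(\frac{2S}\Phi-N\Big)\Phi'^2\le\big(2(\eta+2)-N\big)\Phi'^2=\frac N{N-1}\Phi'^2 .$$

At $V=1/b$ we have $S=\Gamma^2/b$, so $\Phi'=cb^3\Gamma^{-2\alpha-2}=b^3/(2\omega\Gamma^2)$. Extend $\Phi$ to $V\le1/b$ as an affine function of $z$ with this slope. In that range $V(1+V^2)\le\Gamma^2/b^3$. So wherever $S\ge0$,
$$T\le(\alpha+1)\,\frac{V(1+V^2)}{V^2}\,\frac{b^3}{2\omega\Gamma^2}\le\frac{\alpha+1}{2\omega V^2}=\frac\varepsilon{4V^2}. \qquad ∎$$

**Proposition 6.** Every solution in $B_1$ satisfies $F\le\Phi(z)$.

*Proof.* We first show that $F-\Phi(z)$ cannot have an interior maximum equal to $0$. At such a point
$$AE\zeta=\Phi'\zeta,\qquad S=V|\zeta|^2\ge0,\qquad \mathcal LF\le\Phi''|\nabla z|^2+\Phi'\mathcal Lz .$$
If $V=1/b$ there, $\Phi''$ denotes the larger of the two one-sided second derivatives, and we use the corresponding case of Lemma 5. By (2.3), (2.4) and $Av=VA^2$,
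$$|AE|^2+\varepsilon(AP)^2<T. \tag{2.6}$$

In case 2 of Lemma 5 this is impossible, since $AP\ge1/(2V)$.

In case 1 we have $\zeta\ne0$, so $\Phi'$ is an eigenvalue of $AE$. Let $\lambda_1,\dots,\lambda_{d-1}$ be the others. By the Cauchy–Schwarz inequality,
$$\Phi'^2=\Big(\varepsilon AP-\sum\lambda_i\Big)^2\le(N-1)\Big(\varepsilon(AP)^2+\sum\lambda_i^2\Big).$$
So the left side of (2.6) is at least $\frac N{N-1}\Phi'^2\ge T$, again a contradiction.

For $0<t<1$, the function $v_t(x)=v(tx)/t$ solves (2.1) and is smooth and positive on $\overline{B_1}$. Let $F_t,z_t$ be the corresponding quantities. Locally uniformly in $t$, $F_t$ is bounded and $\Phi(z_t)\to\infty$ as $|x|\to1$. Hence $\max_{B_1}(F_t-\Phi(z_t))$ is attained and is continuous in $t$. By the first part, it never vanishes.

As $t\to0$ we have $F_t\to-\infty$ and $z_t\to\infty$ uniformly. So the maximum is negative for all $t\in(0,1)$. Letting $t\to1$ completes the proof. ∎

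## 3. Proof of Theorem 1

**Part (a).** By scaling, take $R=1$. Where $V\le1/b$, (2.2) and Proposition 6 give $0\le V+2b-1/V$, that is, $1/V\le b+\Gamma$. So $1/V\le2\Gamma$ everywhere. Since
$$u^{1/\alpha}=\frac{\sqrt{N(N-2)}}{(1-|x|^2)V},$$
the first inequality follows.

By (2.5),
$$c^{1/\alpha}\le(1+1/\alpha)^2(\alpha+2)^{1/\alpha}, \tag{3.1}$$
and the right side decreases in $\alpha$. As $\alpha>1/2$, we get $c^{1/\alpha}\le225/4$ and $\Phi\le2(b+c^{1/\alpha}V)$. Now (2.2) gives
$$|\zeta|^2\le226+4\Gamma/V-V^{-2}\le226+4\Gamma^2. \tag{3.2}$$
The second inequality follows from $|\nabla\log u|=\alpha|\zeta-x|/A$.

**Upper bound in (b).** Suppose first that $N\le4d$. Since $\omega>1$ and $N>d$, part (a) gives $K\le N\beta(N)\,\omega^{1/(d-2)}$, where
$$\beta(N)=2\sqrt{\frac N{N-2}}\Big(\frac{N^2}{N-1}\Big)^{1/(N-2)}.$$
Both nonconstant factors decrease on $[3,\infty)$, and $\beta(3)<16$, $\beta(9/2)<6$. Thus $N\beta(N)\le72\le24d$ if $N\le9/2$, and $N\beta(N)\le6N\le24d$ otherwise.

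Suppose next that $N\ge4d$. Then $\alpha\ge5$ and $\omega\le4/3$. From (3.1) and (2.5), $c^{1/\alpha}<2.2$ and $\Gamma^2<3$. Also $\Phi\le b+c^{1/\alpha}V$. Hence
$$|\zeta|^2\le5.4+2b/V-V^{-2}\le5.4+b^2<9 .$$
So $|\nabla\log v|\le4/A$, and $v\le(9/7)^4v(0)$ on $B_{1/8}$.

Since $u>0$, the minimum of $u^{p-1}$ on $\overline{B_{1/8}}$ is at most the first Dirichlet eigenvalue of that ball. The test function $1-|x|^2$ shows that the first eigenvalue of $B_1$ is at most $d(d+4)/2\le7d^2/6$. Therefore
$$u(0)^{1/\alpha}\le(9/7)^4\cdot8\sqrt{7/6}\;d<24d .$$

**Lower bound in (b).** We need an elementary fact, which is used again in Section 4.

**Lemma 7.** If $g>0$ is radial and $C^2$, and $-\Delta g\le k^2g$ in $B_s$, then $g(r)\ge g(0)e^{-k^2r^2/d}$ whenever $r<s$ and $r\le d/(2k)$.

*Proof.* For $r\le d/(2k)$, the function $g_0=e^{-k^2r^2/d}$ satisfies $-\Delta g_0\ge k^2g_0$. Hence $r^{d-1}(g'g_0-gg_0')$ is nondecreasing. It vanishes at $0$, so $g/g_0$ is nondecreasing. ∎

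Part (a) shows that $\xi<\infty$, and the solution $\xi^\alpha\theta(\xi x)$ shows that $\xi\le K$. Let
$$m=-\xi^{d-1}\theta'(\xi)=\int_0^\xi\theta^pr^{d-1}dr .$$
Since $\frac d{p+1}-\frac{d-2}2=\frac1\omega$, the Pohozaev identity reads
$$m^2\xi^{2-d}=\frac2\omega\int_0^\xi\theta^{p+1}r^{d-1}dr. \tag{3.3}$$
Using $\theta\le1$ and $-r^{d-1}\theta'\le m$, we obtain
$$m\le\frac{2\xi^{d-2}}\omega,\qquad \theta(r)\le\frac m{d-2}\,r^{2-d}. \tag{3.4}$$

Lemma 7 with $k=1$ gives $\xi>d/2$ and $\theta(d/2)\ge e^{-d/4}$. By (3.4),
$$\xi^{d-2}\ge\tfrac12\,\omega\,e^{-d/4}(d/2)^{d-2}.$$
Finally, $(e^{-d/4}/2)^{1/(d-2)}\ge e^{-3/4}/2>2/9$. ∎

## 4. Proof of Theorem 3

If $w\ge0$ is superharmonic in $B_s$ and $r\le|y|<s$, comparison on an annulus gives
$$w(y)\ge r^{d-2}\big(|y|^{2-d}-s^{2-d}\big)\min_{\partial B_r}w. \tag{4.1}$$
At $|y|=s/2$ the factor in front of the minimum is at least $\frac12(2r/s)^{d-2}$.

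**Upper bound.** Let $x,y\in B_\rho$ and $\delta=1-\rho$. Let $g(r)$ and $\bar u(r)$ be the spherical means of $u$ about $x$ and about $0$. Both are radial superharmonic functions, hence nonincreasing.

By Theorem 1(b), $u^{p-1}\le k^2$ in $B_{\delta/2}(x)$, where $k=48d\,\omega^{1/(d-2)}/\delta$. Apply Lemma 7 to $g$ at $r=d/(2k)$, and then (4.1) with $s=\delta$. This gives
$$u(x)\le2e^{d/4}48^{d-2}\omega\;g(\delta/2).$$

Next, $t^{d-1}\bar u(t)\le\bar u(1/2)$ for all $t<1$. This follows from monotonicity if $t\ge1/2$, and from (4.1) if $t<1/2$. The values of $|\cdot|$ on $B_{\delta/2}(x)$ lie in an interval of length $\delta$, so
$$g(\delta/2)\le\frac1{|B_{\delta/2}|}\int_{B_{\delta/2}(x)}u\le d\,2^d\delta^{1-d}\,\bar u(1/2).$$

The Poisson formula on $B_{1/2}$ gives $u\ge\frac12(2/3)^{d-1}\bar u(1/2)$ on $\overline{B_{1/4}}$. Together with (4.1) for $r=1/4$ and $s=1$, this gives
$$u(y)\ge12\cdot6^{-d}\,\delta\,\bar u(1/2).$$

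Combining the three inequalities,
$$\frac{u(x)}{u(y)}\le\frac d{13824}\,(576\,e^{1/4})^d\,\omega\,\delta^{-d}\le750^d\omega\,\delta^{-d}.$$

**Lower bounds.** By (3.4), $H\ge1/\theta(\rho\xi)\ge\frac{d-2}2\rho^{d-2}\omega$.

If $h$ is bounded, positive and harmonic in $B_1$, the contraction principle gives solutions $u=sh+O(s^p)$ for small $s>0$. Let $s\to0$, and then let $h$ approach a Poisson kernel. This gives $H\ge((1+\rho)/(1-\rho))^d$. ∎

## 5. Theorem 2 for $p$ near $1$

In both ranges of $p$ it suffices to prove the following statement.

> **(S)** The only solution in $B_\xi$ with $u(0)=1$ is $\theta$.

Indeed, suppose a solution in $B_\xi$ had $u(0)>1$. For some $t<1$, the solution $t^\alpha u(tx)$ would equal $1$ at the origin and be positive on $\overline{B_\xi}$, contradicting (S).

From now on $d$ is fixed. We argue along sequences $p_j$, omit the index, and pass to subsequences freely. Constants $C$ do not depend on $j$. We write $G$ for the Dirichlet Green operator of the ball under consideration. By the Riesz decomposition, a positive superharmonic function $u$ equals $G[-\Delta u]+h$ with $h\ge0$ harmonic. No boundary regularity of $u$ is needed for this.

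Suppose (S) fails along $p_j\downarrow1$. After dilating the variable, $u$ and $\theta$ are distinct positive solutions of $-\Delta w=\xi^2w^p$ in $B_1$, both equal to $1$ at the origin. By continuous dependence for the ODE, $\xi^2$ tends to the first Dirichlet eigenvalue $\Lambda$ of $B_1$, and $\theta$ tends uniformly to the first eigenfunction.

Let $\phi=u-\theta$, which is in $L^1(B_1)$ because $u$ is positive and superharmonic. By convexity, $u^p-\theta^p\ge p\theta^{p-1}\phi$. Hence
$$\phi=\xi^2G[p\theta^{p-1}\phi]+\Sigma,$$
with $\Sigma\ge0$ superharmonic. Multiply by $\theta^p$, integrate, and use $\xi^2G[\theta^p]=\theta$. This gives $\int\theta^p\Sigma=(1-p)\int\theta^p\phi$. Consequently
$$\|\Sigma\|_{L^1(B_1)}\le2^d\int_{B_{1/2}}\Sigma\le C(p-1)\|\phi\|_{L^1(B_1)}.$$

Since $G$ is compact on $L^1$, the functions $\psi=\phi/\|\phi\|_{L^1}$ converge in $L^1$ to a nonzero solution of $\psi_\infty=\Lambda G\psi_\infty$. This is a multiple of the first eigenfunction, so $\psi_\infty(0)\ne0$.

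On the other hand, Theorem 1(b) bounds $\xi^2u^{p-1}$ uniformly on $B_{1/2}$. So $\psi$ solves a linear equation with uniformly bounded potential there, and the convergence is uniform near $0$. As $\psi(0)=0$, this is a contradiction. ∎

## 6. Theorem 2 for $p$ near $p_s$

Let $p_j\uparrow p_s$, and let $u$ be a solution in $B_\xi$ with $u(0)=1$. We show that $u=\theta$ along a subsequence. This rules out any sequence of counterexamples to (S).

By Theorem 1(b), $\xi^{d-2}$ is comparable to $1/\varepsilon$. Hence
$$\xi\to\infty,\qquad \xi^\varepsilon\to1,\qquad\Gamma\le C\xi .$$
We may assume that $(d-2)(p-1)\ge3$.

### Step 1. The radial solution

Extend $\theta$ beyond $\xi$ as the $C^2$ radial solution of $-\Delta\theta=\theta_+^p$. Then $\theta\to U$ locally uniformly. By (3.4), $m\le C$ and $\theta_+\le C(1+r)^{2-d}$.

Put $\gamma=(d(d-2))^{(d-2)/2}$, so that $r^{d-2}U(r)$ increases to $\gamma$. Dominated convergence gives $m\to(d-2)\gamma$. Also $-r^{d-1}\theta'=m+O(1/r)$, with no error for $r\ge\xi$. So
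$$\theta(r)=\frac m{d-2}\big(r^{2-d}-\xi^{2-d}\big)+O(r^{1-d}), \tag{6.1}$$
again with no error for $r\ge\xi$.

We can also pass to the limit in (3.3), using
$$\int_0^\infty U^{p_s+1}r^{d-1}dr=\tfrac12(d(d-2))^{d/2}\,\mathrm B(d/2,d/2),\qquad (p_s-p)\,\omega\to\frac{4d}{(d-2)^2}.$$
This gives (1.2) with $\xi$ in place of $K$, as in [1]. It remains to prove (S).

### Step 2. Recentring

Rescale Theorem 1(a) and the first inequality of (3.2) to $B_\xi$. On $B_{\xi/2}$ they give
$$u\le C,\qquad|\nabla v|^2\le C\Big(\frac{v^2}{\xi^2}+\frac{\Gamma v}\xi\Big).$$
Thus $|\nabla\sqrt v|\le C(1+\sqrt v/\xi)$. Gronwall's inequality gives $\sqrt v\le C\xi$, and therefore
$$u\le C,\qquad|\nabla u^{-1/(N-2)}|\le C. \tag{6.2}$$

So $u$ converges in $C^2_{\rm loc}(\mathbb R^d)$ to a positive solution of the critical equation. By the classification, this limit decays at infinity. Hence the maximum of $u$ over a large fixed ball is attained at an interior point $a$. Write $u(a)=\mu^\alpha$, where $1\le\mu\le C$.

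Replace $u$ by $\mu^{-\alpha}u(a+\cdot/\mu)$. The new $u$ is a solution in $B_R(y)$, where
$$R=\mu\xi,\qquad y=-\mu a=O(1).$$
It satisfies (6.2) in $B_{\xi/4}$, and $u(0)=1$, $\nabla u(0)=0$. In particular $u\to U$ locally. It suffices to show that $\mu=1$, $y=0$ and $u=\theta$.

The difference $\phi=u-\theta$ satisfies
$$-\Delta\phi=W\phi,\qquad\phi(0)=0,\qquad\nabla\phi(0)=0 .$$
Here $0\le W\le p\max(u,\theta)^{p-1}$, and $W\to p_sU^{p_s-1}$ locally uniformly.

### Step 3. A linear estimate

*Suppose that $\rho\to\infty$, $\rho\le\xi/8$, and $u\le C(1+|x|)^{2-d}$ in $B_\rho$. Then for large $j$,*
$$|\phi(x)|\le C\Big(\frac{1+|x|}\rho\Big)^{3/2}\sup_{B_\rho\setminus B_{\rho/2}}|\phi|\qquad\text{in }B_\rho. \tag{6.3}$$

The hypothesis gives $W\le C(1+|x|)^{-3}$ in $B_\rho$. If (6.3) fails, suitable multiples $\psi$ of $\phi$ satisfy
$$\max_{\overline{B_\rho}}\frac{|\psi|}{(1+|x|)^{3/2}}=1,\qquad\sup_{B_\rho\setminus B_{\rho/2}}|\psi|=o(\rho^{3/2}).$$
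The maximum is then attained at some $x_j\in B_{\rho/2}$.

Suppose $x_j$ stays bounded. Then $\psi$ converges in $C^1_{\rm loc}$ to a nonzero entire solution of $-\Delta\psi=p_sU^{p_s-1}\psi$. The limit is $O(|x|^{3/2})$ at infinity, and it vanishes at $0$ together with its gradient.

Each of its spherical harmonic coefficients of degree $\ell$ is a multiple of the ODE solution that behaves like $r^\ell$ at $0$. So those with $\ell\le1$ vanish. At infinity, solutions of this ODE behave like $r^\ell$ or like $r^{2-d-\ell}$. For $\ell\ge2$ the growth bound forces the second behaviour. The component is then in $\dot H^1$, and it vanishes by nondegeneracy. So the limit is zero, a contradiction.

Suppose instead that $|x_j|\to\infty$, and let $L=\lim\rho/|x_j|\in[2,\infty]$. Then $|x_j|^{-3/2}\psi(|x_j|X)$ converges on $B_L\setminus\{0\}$ to a nonzero harmonic function $h$ with $|h|\le|X|^{3/2}$. The singularity at $0$ is removable. If $L=\infty$, then $h$ is affine by Liouville's theorem, and the bound near $0$ forces $h=0$. If $L<\infty$, then $h$ vanishes for $L/2<|X|<L$, so again $h=0$. This contradiction proves (6.3).

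### Step 4. Decay on a ball of radius comparable to $R$

Let $\rho\le\xi/8$ be the largest radius such that $|x|^{d-2}u\le2\gamma$ in $B_\rho$. Since $u\to U$, we have $\rho\to\infty$, and Step 3 applies. We claim that $\rho\ge2tR$ for some fixed $t>0$.

Otherwise $\rho=o(\xi)$, and $|x|^{d-2}u=2\gamma$ at some point of $\partial B_\rho$. Put $\tilde u(X)=\rho^{d-2}u(\rho X)$. By (6.2), the functions $\tilde u^{-1/(N-2)}$ have Lipschitz constant at most $C\rho^{\varepsilon/(N-2)}\le C$ on balls exhausting $\mathbb R^d$. They tend to $0$ at the origin, so a subsequence converges locally uniformly. Hence $\tilde u$ converges to a continuous superharmonic function $\tilde u_\infty:\mathbb R^d\to(0,\infty]$.

By (6.1) and (6.3),
$$w:=\tilde u_\infty-\gamma|X|^{2-d}=O(|X|^{3/2})\qquad\text{near }0 .$$
So $w$ extends to a superharmonic function on $\mathbb R^d$ with $w(0)=0$ and $\liminf_{|X|\to\infty}w\ge0$. The minimum principle gives $w\equiv0$. But $w=\gamma$ at some point of the unit sphere. This contradiction proves the claim.

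### Step 5. Rigidity

Put $\hat\phi(X)=R^{d-2}\phi(RX)$, define $\hat u$ and $\hat\theta$ likewise, and let $\hat W(X)=R^2W(RX)$. The domain becomes $D=B_1(\hat y)$, where $\hat y=y/R\to0$. By Steps 1 and 4,
$$\hat W\le CR^{-1}(R^{-1}+|X|)^{-3}\qquad\text{on }B_{2t}\cup\{\hat\phi<0\}. \tag{6.4}$$

Let
$$M=\sup_{B_t\setminus B_{t/2}}|\hat\phi|+\sup_D\hat\phi_-,$$
which is finite because $u>0$. Let $f=\hat W\hat\phi$ in $B_t$ and $f=-\hat W\hat\phi_-$ in $D\setminus B_t$. By (6.3) with $\rho=tR$, and by (6.4),
$$|f|\le CMR^{-1}(R^{-1}+|X|)^{-3/2}\le CMR^{-1/4}|X|^{-3/4}.$$
The standard bounds on the Green function and its gradient then give
$$\|Gf\|_\infty+|\nabla Gf(0)|\le CMR^{-1/4}. \tag{6.5}$$

Write $\hat u=G[-\Delta\hat u]+h$ with $h\ge0$ harmonic. Let $q$ be the harmonic function in $D$ that equals $\hat\theta$ on $\partial D$. Then
$$\hat\phi=\Sigma-q+Gf,\qquad \Sigma:=h+G\big[\mathbf 1_{D\setminus B_t}\hat W\hat\phi_+\big]. \tag{6.6}$$
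The function $\Sigma$ is finite, because $\hat W\hat\phi_+\le-\Delta\hat u$. It is nonnegative and superharmonic in $D$, and harmonic in $B_t$. Hence
$$\|\Sigma\|_{L^1(B_{2t})}+|\nabla\Sigma(0)|\le C\,\Sigma(0). \tag{6.7}$$

We next compute $q$. The radial profile of $\hat\theta$ is bounded in $C^2[\frac12,\frac32]$. Since $R\ge\xi$,
$$\hat\theta'(1)=-m,\qquad\hat\theta(1)=-\tau,\qquad\tau:=\frac m{d-2}(\mu^{d-2}-1)\ge0 .$$
On $\partial D$ we have $|X|=1+\hat y\cdot X+O(|\hat y|^2)$. The maximum principle and the interior gradient estimate give
$$q=-\tau-m\,\hat y\cdot X+O(|\hat y|^2),\qquad\nabla q(0)=-m\hat y+O(|\hat y|^2). \tag{6.8}$$

Put $\sigma=\Sigma(0)+\tau+|\hat y|$. By (6.5)–(6.8) and $\Sigma\ge0$,
$$\sup_D\hat\phi_-+\|\hat\phi\|_{L^1(B_{2t})}\le C\sigma+CMR^{-1/4}.$$
The potential $\hat W$ is uniformly bounded on $B_{2t}\setminus B_{t/4}$. The local $L^1$–$L^\infty$ estimate therefore yields $M\le C\sigma+CMR^{-1/4}$, so $M\le C\sigma$ for large $j$.

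Now evaluate (6.6) and its gradient at the origin, where $\hat\phi$ and $\nabla\hat\phi$ vanish. We obtain
$$\Sigma(0)+\tau\le C\big(|\hat y|+R^{-1/4}\big)\sigma,\qquad m|\hat y|\le C\,\Sigma(0)+C\big(|\hat y|+R^{-1/4}\big)\sigma .$$
Since $m\to(d-2)\gamma>0$, it follows that $\sigma\le o(1)\,\sigma$. So $\sigma=0$ for large $j$.

Then $\mu=1$, $y=0$, $\Sigma\equiv0$, $q\equiv0$ and $M=0$, so (6.6) gives $u=\theta$. This proves (S) and completes the proof of Theorem 2. ∎
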